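\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\Id}{Id}
\newcommand{\ep}{\varepsilon}
\newcommand{\ox}{\overline{x}}
\newcommand{\oy}{\overline{y}}

\title{An elementary classification of the weighted quadrant walks\\ with a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A weighted walk with small steps in the quadrant comes with a group generated by two birational involutions. Elvey Price, Humbert and Raschel showed that this group, when finite, has order $4$, $6$, $8$ or $10$, and completed the list of the corresponding weights. The existing proofs use elliptic curves, a bound from the theory of elliptic surfaces, and long symbolic computations. We give a short proof of the whole classification which uses none of these and can be checked by hand. Its starting point is that one of the two rational functions defining the group must have degree at most one. One of our lemmas also gives a short proof of the same authors' theorem that, in any dimension, the group is a reflection group whenever it is finite.
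\end{abstract}

\section{Introduction}

A walk with small steps in the $d$-dimensional orthant is a finite sequence of points of $\mathbb Z_{\geq0}^d$ whose increments belong to $\{-1,0,1\}^d$. A model assigns a non-negative weight to each possible increment, and a walk is counted with the product of the weights of its increments.

The study of the resulting generating functions relies on a group of birational transformations, the \emph{group of the model}. It goes back to the work of Fayolle, Iasnogorodski and Malyshev \cite{FIM}, and was brought into enumeration by Bousquet-M\'elou and Mishna \cite{BMM}. When the group is finite, one can sum the functional equation of the model over an orbit, and this often solves the counting problem. It is therefore natural to ask which weights give a finite group. For $d=2$, Elvey Price, Humbert and Raschel \cite{EHR} answered this question. The purpose of this note is to prove their answer by elementary means. Nothing deeper than the inverse function theorem is needed.

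\section{Main results}

A model is encoded by its inventory
\[
 \chi(x_1,\ldots,x_d)=\sum_{(i_1,\ldots,i_d)\in\{-1,0,1\}^d}w(i_1,\ldots,i_d)\,x_1^{i_1}\cdots x_d^{i_d},
 \qquad w(i_1,\ldots,i_d)\geq0 .
\]
Its steps are the vectors of positive weight. We write $\ox=1/x$, and we do not require the weights to sum to one.

\subsection{The group of a model}

For each $i$, write $\chi=x_iA_i+B_i+\ox_iC_i$, where $A_i,B_i,C_i$ do not involve $x_i$. We always assume that
\begin{itemize}
\item[(H0)] none of the $A_i$ and $C_i$ is identically zero.
\end{itemize}
Let $\varphi_i$ be the involution that replaces $x_i$ by $\ox_iC_i/A_i$ and leaves the other variables alone. It preserves $\chi$. The group of the model is $G=\langle\varphi_1,\ldots,\varphi_d\rangle$. Condition (H0) is just what is needed to define $G$. It follows from the hypothesis made in \cite{EHR}, namely that
\begin{itemize}
\item[(H1)] no closed half-space bounded by a hyperplane through the origin contains all the steps.
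\end{itemize}

Two models are called \emph{equivalent} if they are related by a sequence of the following operations: permuting the variables, inverting a variable, changing the constant term of $\chi$, and applying a central weighting $\chi\mapsto\mu\,\chi(\alpha_1x_1,\ldots,\alpha_dx_d)$ with $\mu,\alpha_i>0$. Equivalent models have conjugate groups.

\subsection{The classification in dimension two}

The unweighted models with a finite group were listed in \cite{BMM}. Kauers and Yatchak \cite{KY} used Gr\"obner bases to find all weights giving order $4$, $6$ or $8$, and they discovered models of order $10$. We know of two proofs that nothing else occurs. The one outlined in \cite{EHR} studies a ratio of elliptic integrals through theta function expansions, and relies on \cite{KY} for the orders up to $8$. The one by Dragovi\'c and Radnovi\'c \cite{DR} writes down a Cayley-type condition for each order up to $12$ and solves the resulting polynomial systems in the weights. Both use the bound $|G|\leq12$ of Hardouin and Singer \cite[Rem.~5.1]{HS}, which comes from the theory of rational elliptic surfaces. We prove the full statement without using any of these results.

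\begin{thm}[\cite{EHR,KY}]\label{thm:1}
In dimension $2$, if $G$ is finite then its order is $4$, $6$, $8$ or $10$. More precisely, a model satisfying \textup{(H0)} has a finite group if and only if it is equivalent to one of the following, and the order is then as indicated:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|c}
 & \chi(x,y) & |G|\\ \hline
\textup{(a)} & (x+\ox)A_1(y)+B_1(y) & 4\\
\textup{(b)} & (p+q\oy)(x+\ox y)+ry+s\oy,\quad pq=rs & 6\\
\textup{(c)} & (1+\oy)(x+\ox+\ox y)+s\oy & 6\\
\textup{(d)} & (1+\oy)(x+\ox y) & 8\\
\textup{(e)} & (1+\oy)(x+\ox+\ox y)+y+2\oy & 10
\end{array}
\]
Here $p,q,r,s$ are non-negative real numbers.
\end{thm}

Model (e) expands to $x+y+2\ox+2\oy+\ox y+x\oy+\ox\,\oy$. It has four images under the symmetries of the square, or three up to exchanging the axes. These are the three models of order $10$ in \cite{KY,EHR}.

\subsection{The reflection group}

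Now let $d$ be arbitrary and assume (H1). The function $t\mapsto\chi(e^{t_1},\ldots,e^{t_d})$ has a positive definite Hessian and tends to infinity with $\|t\|$. Hence $\chi$ has exactly one critical point $\boldsymbol{x}^*$ in $(0,\infty)^d$, and its Hessian $(h_{ij})$ there is positive definite. Let $\Delta$ be the matrix with entries $h_{ij}/\sqrt{h_{ii}h_{jj}}$. Let $H$ be the group generated by the orthogonal reflections in the $d$ walls of the cone $\Delta^{-1/2}\mathbb R_+^d$. Gohier, Humbert and Raschel \cite{GHR} showed that $H$ is a quotient of $G$, and this was sharpened as follows.

\begin{thm}[\cite{EHR}]\label{thm:2}
Under \textup{(H1)}, there is a surjective morphism $G\to H$ with torsion-free kernel. In particular, $G$ and $H$ are isomorphic whenever $G$ is finite.
\end{thm}

We include a proof in Section~\ref{sec:4}, since it follows quickly from a lemma needed for Theorem~\ref{thm:1}. In \cite{EHR} the two theorems are then applied to three-dimensional models. We do not revisit that application.

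\section{Proof of Theorem~\ref{thm:1}}\label{sec:3}

Put $R(y)=C_1(y)/A_1(y)$ and $S(x)=C_2(x)/A_2(x)$. These rational functions are finite and positive on $(0,\infty)$. The group $G$ is dihedral, and its order is twice the order of $\delta=\varphi_2\circ\varphi_1$. The iterates $(x_k,y_k)=\delta^k(x_0,y_0)$ are given by
\begin{equation}\label{eq:rec}
 x_kx_{k+1}=R(y_k),\qquad y_ky_{k+1}=S(x_{k+1}).
\end{equation}
We suppose that $G$ is finite and proceed in three steps.
\begin{enumerate}
\item A degree count and a limit show that, up to equivalence, $R(y)$ is $1$, $y$ or $1+y$. The first case is (a).
\item For $R(y)=y$, the same degree count leads to (b) and (d).
\item For $R(y)=1+y$, the same limit and some explicit periodic solutions lead to (c) and (e).
\end{enumerate}
Whenever one of the models (a)--(e) appears, we compute the order of its group directly. This proves the converse at the same time.

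The tools have well-known precedents. Degree growth is a standard obstruction to periodicity \cite{BK}, and Lemma~\ref{lem:deg} mirrors the finiteness criterion for cluster algebras of rank two \cite[Sec.~6]{FZ}. Lemma~\ref{lem:lim} is a variant of the valuation argument of \cite{BMM}. Lemma~\ref{lem:cartan} is the classical averaging argument of H.~Cartan and Bochner \cite{Bo}. Local analysis at a fixed point is used to rule out periodicity in \cite{BMM}, and in \cite{CGM}, which treats the two-periodic Lyness recurrence (the case of \eqref{eq:rec} where $R$ and $S$ are both affine).

\subsection{Reduction to two recurrences}

The degree of a rational function is the larger of the degrees of its numerator and denominator, in lowest terms. It satisfies $\deg(fg)\leq\deg f+\deg g$ and $\deg(f\circ g)=\deg f\cdot\deg g$.

\begin{lem}\label{lem:deg}
Let $z_0,z_1$ be indeterminates and let $z_{k-1}z_{k+1}=F_k(z_k)$ for $k\geq1$, where each $F_k\in\mathbb C(z)$ has degree at least $2$. Then the sequence $(z_k)$ is not periodic.
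\end{lem}

\begin{proof}
Let $d_k$ be the degree of $z_k$ in the variable $z_1$. Then $d_0=0$, $d_1=1$ and $d_{k-1}+d_{k+1}\geq2d_k$. So the differences $d_{k+1}-d_k$ never decrease, and $d_k\geq k$.
\end{proof}

Each pair $(y_0,x_1)\in(0,\infty)^2$ determines a positive solution of \eqref{eq:rec}. All limits below concern these solutions, and are taken as
\[
 (y_0,x_1)\to(\infty,\xi),\qquad\text{where }\xi\in(0,\infty).
\]

\begin{lem}\label{lem:lim}
Let $m\geq1$ and $c>0$ be such that $(y_m,x_{m+1})\to(\infty,c\,\xi)$ for every $\xi$. If $G$ is finite, then $c=1$.
\end{lem}

\begin{proof}
If $\delta^n=\Id$, applying the hypothesis $n$ times gives $x_1=x_{mn+1}\to c^n\xi$. Hence $c^n=1$.
\end{proof}

By Lemma~\ref{lem:deg}, applied to $x_0,y_0,x_1,y_1,\ldots$, one of $R$ and $S$ has degree at most $1$. Exchanging the variables if necessary, we may assume that $\deg R\leq1$. Note that replacing $\chi(x,y)$ by $\chi(\ox,y)$, $\chi(x,\oy)$ or $\chi(\alpha x,\beta y)$ replaces $R(y)$ by $1/R(y)$, $R(\oy)$ or $\alpha^{-2}R(\beta y)$ respectively.

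If $R$ is constant, we may take $R=1$, which gives (a). In this case $S(\ox)=S(x)$, so $\varphi_1$ and $\varphi_2$ commute and $|G|=4$.

Now let $\deg R=1$. If $R$ had neither a zero nor a pole in $\{0,\infty\}$, then $R(0)$ and $R(\infty)$ would be distinct positive numbers, and \eqref{eq:rec} would give
\[
 y_1\to0,\qquad x_2\to\frac{R(0)}{\xi},\qquad y_2\to\infty,\qquad x_3\to\frac{R(\infty)}{R(0)}\,\xi,
\]
contrary to Lemma~\ref{lem:lim}. After inverting variables we may therefore assume that $R$ has its pole at $\infty$. Being positive on $(0,\infty)$, it has the form $ay+b$ with $a>0$ and $b\geq0$. A central weighting then gives $R(y)=y+\ep$ with $\ep\in\{0,1\}$.

Since $C_1=(y+\ep)A_1$ has no term in $y^2$, we have $A_1=p+q\oy$. Discarding the constant term of $B_1$, we obtain
\begin{equation}\label{eq:form}
 \chi=(p+q\oy)\bigl(x+\ox(y+\ep)\bigr)+ry+s\oy,
 \qquad
 S(x)=\frac{qx^2+sx+\ep q}{rx+p},
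\end{equation}
with $p,q,r,s\geq0$. Condition (H0) says that
\begin{equation}\label{eq:nonzero}
 p+q>0,\qquad p+r>0,\qquad q+s>0 .
\end{equation}
As $y_k=x_kx_{k+1}-\ep$, we can take $(x_0,x_1)$ as coordinates. The order of $\delta$ is then the least period of the sequence of rational functions defined by
\begin{equation}\label{eq:one}
 (x_{k-1}x_k-\ep)(x_kx_{k+1}-\ep)=S(x_k).
\end{equation}

\subsection{The case $R(y)=y$}\label{sec:y}

For $\ep=0$, equation \eqref{eq:one} reads
\[
 x_{k-1}x_{k+1}=F(x_k),\qquad F(x)=\frac{qx+s}{x(rx+p)} .
\]
If $pq=rs$, we have model (b). Here $F(x)=c/x$ for a constant $c$, so $x_{k-1}x_kx_{k+1}=c$ and the period is $3$.

Let $pq\neq rs$. If $r$ and $s$ were both positive, $F$ would have degree $2$, which Lemma~\ref{lem:deg} forbids. So $rs=0$ and $pq>0$. Inverting both variables exchanges $(p,r)$ with $(q,s)$, so we may assume that $r=0$. A central weighting $\mu\,\chi(\alpha x,\alpha^2y)$ then makes $p=q=1$, and
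\[
 x_{k-1}x_kx_{k+1}=x_k+s .
\]
Starting from $(x_0,x_1)=(-t,1/t)$ with $t>0$, we find $(x_2,x_3)=(-t',1/t')$ with $t'=s+1/t$. So the M\"obius map $t\mapsto s+1/t$ has finite order. For $s>0$ this is impossible, since every positive power of its matrix $\left(\begin{smallmatrix}s&1\\1&0\end{smallmatrix}\right)$ has positive off-diagonal entries. Hence $s=0$, which is model (d). Here $x_{k+2}=1/x_k$ and the period is $4$.

\subsection{The case $R(y)=1+y$}

We need one more obstruction to finiteness. It rests on the following lemma, which holds in any dimension.

\begin{lem}\label{lem:cartan}
Let $g$ be a birational transformation of $\mathbb C^d$ of finite order, holomorphic at a fixed point $a$. If $dg_a=\Id$, then $g=\Id$.
\end{lem}

\begin{proof}
Let $g^n=\Id$ and put $h=\Id+g+\cdots+g^{n-1}$ near $a$. Then $h\circ g=h$, and $h$ is injective near $a$ because $dh_a=n\Id$. So $g=\Id$ near $a$, and hence everywhere.
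\end{proof}

\begin{lem}\label{lem:count}
If $G$ is finite and $\delta^m\neq\Id$, then \eqref{eq:rec} has at most countably many $m$-periodic solutions in non-zero complex numbers.
\end{lem}

\begin{proof}
Along such a solution, $R$ and $S$ take finite non-zero values. So $g=\delta^m$ is holomorphic at its fixed point $a=(x_0,y_0)$. The matrix $dg_a$ has finite order, hence is diagonalizable. Its determinant is $1$, because each $\varphi_i$ changes the sign of $dx\wedge dy/(xy)$. If one of its two eigenvalues were $1$, it would be the identity, contrary to Lemma~\ref{lem:cartan}. Thus $dg_a-\Id$ is invertible, and $a$ is an isolated fixed point of $g$. A discrete subset of $\mathbb C^2$ is countable.
\end{proof}

Now let $\ep=1$. If $q=r=0$ then $S(x)=sx/p$, and exchanging the variables brings us back to Section~\ref{sec:y}. So we assume that $q+r>0$. Expanding \eqref{eq:one} gives
\begin{equation}\label{eq:u}
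 x_k^2+u_kx_k+1=S(x_k),\qquad\text{where}\quad u_k=x_{k-1}x_kx_{k+1}-x_{k-1}-x_k-x_{k+1}.
\end{equation}
In the limit $(y_0,x_1)\to(\infty,\xi)$, the recurrence \eqref{eq:rec} gives successively
\begin{equation}\label{eq:lim}
 y_1\to0,\qquad x_2\to\frac1\xi,\qquad y_2\to\infty,\qquad x_3\sim\xi y_2\to\infty,\qquad y_3\sim\xi\,\frac{S(x_3)}{x_3}.
\end{equation}

\medskip\noindent\textbf{Suppose that $r=0$.}
Then $p,q>0$, and \eqref{eq:lim} gives $y_3\sim(q/p)\xi x_3\to\infty$ and $x_4\to(q/p)\xi$. By Lemma~\ref{lem:lim} we have $p=q$, and dividing $\chi$ by $p$ gives model (c). Here \eqref{eq:u} says that $u_k=s$ for all $k$. Since
\[
 u_{k+1}-u_k=(x_{k+2}-x_{k-1})(x_kx_{k+1}-1),
\]
the period is $3$.

\medskip\noindent\textbf{Suppose that $r>0$.}
Dividing $\chi$ by $r$, we may take $r=1$, so that
\[
 S(x)=\frac{qx^2+sx+q}{x+p}.
\]
Now \eqref{eq:lim} gives $y_3\to q\xi$ and $x_4\to0$. Since $x_1\to\xi$ and $x_0\to\infty$, neither $\delta^3$ nor $\delta^4$ is the identity. If $pq>0$, we can continue:
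\[
 y_4\to\frac1{p\xi},\qquad x_5\to\infty,\qquad y_5\sim pq\,\xi x_5\to\infty,\qquad x_6\to pq\,\xi .
\]
Lemma~\ref{lem:lim} therefore shows that
\begin{equation}\label{eq:pq}
 pq=0\quad\text{or}\quad pq=1 .
\end{equation}

Call a complex solution of \eqref{eq:one} \emph{regular} if all the $x_k$ and $S(x_k)$ are finite and non-zero. Setting $y_k=x_kx_{k+1}-1$ turns it into a solution of \eqref{eq:rec} in non-zero numbers. By Lemma~\ref{lem:count}, only countably many regular solutions are $3$-periodic or $4$-periodic. We exclude the following three cases by writing down uncountably many.

\begin{enumerate}
\item[(i)] \emph{$p\neq q$, and $-p$ is a pole of $S$.} For $u\in\mathbb C$, let $x_0,x_1,x_2$ be the roots of the cubic
\[
 (x+p)(x^2+ux+1)-(qx^2+sx+q),
\]
and repeat them with period $3$. None of them is $-p$, so $S(x_k)=x_k^2+ux_k+1$. Their product is $q-p\neq0$ and their sum is $q-p-u$, so $u_k=u$ and \eqref{eq:u} holds. Distinct values of $u$ give distinct solutions. All but finitely many are regular, since $S(x_k)=0$ forces $u=-x_k-1/x_k$.

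\item[(ii)] \emph{$p\neq q$, and $-p$ is not a pole of $S$.} Then $q(p^2+1)=sp$, which by \eqref{eq:nonzero} rules out both $p=0$ and $q=0$. So $pq=1$ and $q\neq1$. The function $S$ is affine, with slope $q$ and $S(0)=q/p$, so $S(x)=q^2(px+1)$. Take any $u,v\in\mathbb C$ with $uv=1-q^2$. Let $x_0,x_2$ and $x_1,x_3$ be the roots of
\[
 x^2+p(1+u)x+u\qquad\text{and}\qquad x^2+p(1+v)x+v
\]
respectively, and repeat them with period $4$. For $x\in\{x_0,x_2\}$ we have
\[
 (xx_1-1)(xx_3-1)=vx^2+p(1+v)x+1=(1-uv)(px+1)=S(x),
\]
and symmetrically for $x\in\{x_1,x_3\}$. So \eqref{eq:one} holds. These solutions are regular, because $uv\neq0$ and both quadratics take the value $q^2-1\neq0$ at the zero $-q$ of $S$.

\item[(iii)] \emph{$p=q$ and $s\neq2$.} By \eqref{eq:nonzero} and \eqref{eq:pq}, we have $p=q=1$. Take any point $(x_0,x_1)$ on the complex curve
\[
 x_0(1+x_0)\,x_1(1+x_1)=2-s,
\]
and define a $4$-periodic sequence by $x_{k+2}=-1-x_k$. No term equals $0$ or $-1$. We have $x_{k-1}+x_{k+1}=-1$ and $x_{k-1}x_{k+1}=(s-2)/(x_k(1+x_k))$, so
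\[
 (x_{k-1}x_k-1)(x_kx_{k+1}-1)=\frac{(s-2)x_k}{1+x_k}+x_k+1=S(x_k).
\]
Only finitely many of these sequences contain a zero of $S$, and the others are regular.
\end{enumerate}

The only case left is $p=q=1$ and $s=2$, which is model (e). Here $R(y)=1+y$ and $S(x)=1+x$, so the sequence $x_0,y_0,x_1,y_1,\ldots$ is Lyness's $5$-cycle \cite{Ly}
\[
 x,\quad y,\quad\frac{1+y}{x},\quad\frac{1+x+y}{xy},\quad\frac{1+x}{y},\quad x,\quad y,\quad\ldots
\]
The map $\delta$ shifts this sequence by two places, so it has order $5$ and $|G|=10$. This completes the proof of Theorem~\ref{thm:1}.\qed

\section{Proof of Theorem~\ref{thm:2}}\label{sec:4}

We follow the plan of \cite{EHR}, with the morphism of \cite{GHR}. Lemma~\ref{lem:cartan} takes the place of the Taylor estimates in \cite{EHR}.

Rescaling the variables does not change $\Delta$, so we may assume that the Hessian of $\chi$ at $\boldsymbol{x}^*$ equals $\Delta$. The equation $\partial\chi/\partial x_i=0$ reads $x_i^2=C_i/A_i$. Hence $\varphi_i$ fixes $\boldsymbol{x}^*$, and its differential $J_i$ at that point sends the basis vector $e_i$ to $-e_i$. Moreover, $J_i$ changes only the $i$th coordinate of a vector. It also preserves the quadratic form $\Delta$, because $\chi\circ\varphi_i=\chi$ and $\boldsymbol{x}^*$ is a critical point. Thus $J_i$ is the $\Delta$-orthogonal reflection along $e_i$.

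It follows that $\Delta^{1/2}J_i\Delta^{-1/2}$ is the Euclidean reflection along $\Delta^{1/2}e_i$. This vector is orthogonal to $\Delta^{-1/2}e_j$ for all $j\neq i$, so it is normal to the $i$th wall of $\Delta^{-1/2}\mathbb R_+^d$. Therefore
\[
 g\longmapsto\Delta^{1/2}\,dg_{\boldsymbol{x}^*}\,\Delta^{-1/2}
\]
is a morphism from $G$ onto $H$. By Lemma~\ref{lem:cartan}, its kernel is torsion-free.\qed

\end{document}
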